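# A short proof of the spreading–vanishing theorem for the nonlocal Fisher–KPP equation with free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Du, Li and Li proved global well-posedness, a spreading–vanishing dichotomy, and sharp spreading criteria for the Fisher–KPP equation with nonlocal diffusion and free boundaries. We give a short, self-contained proof of all three results under the original hypotheses. One increasing Picard iteration constructs the solution for all time. Barriers of the form $w(t)\phi(x)$ then reduce its long-time behaviour to a scalar ODE. No stationary problem or auxiliary nonlocal evolution problem has to be solved.

## 1. The theorem

Let $d,\mu,h_0>0$. Write $I(t)=(g(t),h(t))$ and $\ell(t)=h(t)-g(t)$, and let $*$ denote convolution in $x$. The problem is

$$
\begin{cases}
u_t=d(J*u-u)+f(t,x,u), & t>0,\ x\in I(t),\\[2pt]
u=0, & t\ge 0,\ x\notin I(t),\\[2pt]
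h'=\mu\displaystyle\int_{h}^{\infty}J*u\,dx,\qquad g'=-\mu\displaystyle\int_{-\infty}^{g}J*u\,dx, & t>0,\\[6pt]
u(0,\cdot)=u_0,\qquad h(0)=-g(0)=h_0 .
\end{cases}\tag{1}
$$

By Fubini's theorem, the two integrals are the double integrals of [1]. The initial function $u_0$ is continuous on $\mathbb R$, positive on $(-h_0,h_0)$, and zero elsewhere. A *solution* consists of continuous functions $g<h$ on $[0,\infty)$ and $u\ge0$ on $[0,\infty)\times\mathbb R$ that satisfy (1) pointwise. In particular, $I(t)$ never shrinks.

The hypotheses are those of [1].

- **(J)** $J$ is continuous, bounded, nonnegative and even, with $J(0)>0$ and $\int J=1$.
- **(f1)** $f$ is continuous on $[0,\infty)\times\mathbb R\times[0,\infty)$ and $f(t,x,0)=0$. For each $M$, it is Lipschitz in $u\in[0,M]$, uniformly in $(t,x)$.
- **(f2)** There is $K_0>0$ such that $f(t,x,u)<0$ for $u\ge K_0$.
- **(f3)** $f=f(u)$, and $f(u)/u$ is strictly decreasing for $u>0$.
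- **(f4)** $a:=f'(0)$ exists and is positive.

Under (f1)–(f4), $f$ has a unique positive zero $v_0$.

**Theorem** (Cao–Du–Li–Li [1, Theorems 1.1–1.3]).

**(A)** *Under* (J), (f1) *and* (f2), *problem* (1) *has a unique solution, defined for all $t\ge 0$. It satisfies $0<u\le\max\{\|u_0\|_\infty,K_0\}$ on $I(t)$, and $g,h\in C^1[0,\infty)$ with $g'<0<h'$.*

**(B)** *If also* (f3) *and* (f4) *hold, then one of the following occurs as $t\to\infty$.*

- *Spreading: $h\to\infty$, $g\to-\infty$, and $u\to v_0$ locally uniformly.*
- *Vanishing: $g$ and $h$ have finite limits, and $u\to0$ uniformly.*

**(C)** *Under the hypotheses of* (B), *spreading always occurs if $a\ge d$. If $a<d$, there is a unique $\ell^*>0$, depending only on $a,d,J$, with the following properties. If $2h_0\ge\ell^*$, spreading always occurs. If $2h_0<\ell^*$, there is a unique $\mu^*\in(0,\infty)$, depending also on $u_0$, such that spreading occurs exactly when $\mu>\mu^*$.*

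## 2. Previous proofs and what is new

In [1], part (A) is proved by two nested contraction arguments in the supremum norm, each followed by a continuation argument. Du's 2025 lecture notes [2], which also treat nonsymmetric kernels, retain this construction. For $f\equiv0$, Cortázar, Quirós and Wolanski [3] use a single contraction for the density and the boundary together, with the density in $L^1$.

The proof of (B) and (C) in [1] imports principal eigenvalue theory and the long-time theory of the nonlocal KPP equation on fixed intervals [4, 5, 6]. The radial extension [7] follows the same approach. The recent paper [8] develops different, heavier methods for the fractional Laplacian, whose kernel lies outside (J). I know of no earlier proof of the whole theorem that is substantially simpler than the one in [1].

The contribution of this paper is the proof, which makes the following replacements.

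| Task | In [1] | Here |
|---|---|---|
| Existence and uniqueness | A parametrized ODE, two contractions, quantitative lower bounds on the front speeds, two continuations | One global iteration and Gronwall's inequality |
| Monotonicity and continuity in $\mu$ | A free boundary comparison principle; continuous dependence is invoked without a separate proof | Consequences of the same iteration and estimate |
| Decay or persistence | Cited convergence theorems on fixed intervals | One barrier identity, (8) |
| Convergence to $v_0$ | Steady states on growing intervals and identification of their limit | The same identity, applied to a cosine and a constant |
| Spreading for large $\mu$ | A contradiction argument as $\mu\to\infty$ | Mass balance |

The last replacement also gives the explicit bound

$$
\mu^*\le \frac{d\,(\ell^*-2h_0)}{\int\min\{u_0,v_0\}\,dx}. \tag{2}
$$

Several ingredients have precedents. Measuring the density in $L^1$, jointly with the boundary, is the idea of [3]. Here it is combined with an order-preserving formulation that accommodates the reaction term. The mass argument adapts that of Du and Lin [9] for local diffusion. Monotone iteration, separated barriers and truncated cosines are classical tools, and Du and Ni have used piecewise linear cut-offs with the property in Lemma 2 in their work on spreading rates. Lemma 3 is known [1, 5, 6], and is proved again below.

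Beyond elementary analysis, the only result used without proof is the spectral theorem for compact self-adjoint operators.

## 3. Two elementary facts

Fix $\delta>0$ such that $J>0$ on $[-\delta,\delta]$. For bounded Borel functions $v\ge0$ we have the following.

> **(P)** If $v>0$ on a nonempty open interval $E$, then $J*v>0$ at all points at distance less than $\delta$ from $E$. Hence, if $Q\supset E$ is an interval and $v>0$ at every point of $Q$ where $J*v>0$, then $v>0$ on all of $Q$.

The second statement follows by repeating the first. Next, put

$$
Dv=d(v-J*v),\qquad Nv=v_t+Dv-f(t,x,v).
$$

**Lemma 1.** *Let $v,\bar v\ge0$ be bounded Borel functions on $[t_0,t_1]\times\mathbb R$, continuous in $t$, with $v\le\bar v$ at $t=t_0$. Suppose that wherever $v>\bar v$, both time derivatives exist and $Nv\le N\bar v$. Then $v\le\bar v$.*

*Proof.* Let $y=v-\bar v$ and $C=d+K$, where $K$ is a Lipschitz constant of $f$ on the range of $v$ and $\bar v$. Let $Y$ be the supremum of $y^+$ over the strip $t\le t_0+1/(2C)$. In this strip, $y_t\le dJ*y+Ky\le CY$ wherever $y>0$. If $y(t,x)>0$, apply the mean value theorem between $t$ and the last earlier zero of $y(\cdot,x)$. It gives $y(t,x)\le Y/2$. Hence $Y=0$. Repeat on the following strips. ∎

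## 4. Proof of (A)

Fix $M\ge\max\{\|u_0\|_\infty,K_0\}$ and $\bar\mu\ge\mu$. Let $K$ be a Lipschitz constant of $f$ on $[0,M]$, and put $k=d+K+\bar\mu M$.

**An integral equation.** Let $S$ be the set of triples $z=(u,-g,h)$, where $u:\mathbb R\to[0,M]$ is Borel and integrable, and $g\le0\le h$. Order the triples componentwise, and put $\|z\|=\|u\|_1+|g|+|h|$. Define

$$
B(t,u)=dJ*u+(k-d)u+f(t,\cdot,u),
$$

$$
G(t,z)=\Big(\mathbf 1_{(g,h)}B(t,u),\ \ -kg+\mu\int_{-\infty}^{g}J*u,\ \ kh+\mu\int_h^\infty J*u\Big).
$$

Since $k-d\ge K$, the function $B$ is nondecreasing in $u$, and $dJ*u\le B\le kM$. The $h$-derivative of the third component of $G$ is $k-\mu(J*u)(h)\in[0,k]$. The second component behaves in the same way as a function of $-g$. Thus **$G$ is nondecreasing in $z\in S$ and in $\mu$**.

Moving an endpoint by $\eta$ changes $\mathbf 1_{(g,h)}$ by $|\eta|$ in $L^1$, and $\|J*v\|_1\le\|v\|_1$. Therefore

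$$
\|G(t,z)-G(t,\tilde z)\|\le L\|z-\tilde z\|\quad\text{on }S,\qquad L=k(M+1)+K+2\bar\mu. \tag{3}
$$

With $z_0=(u_0,h_0,h_0)$, consider the equation

$$
z(t)=\Phi z(t):=e^{-kt}z_0+\int_0^te^{-k(t-s)}G(s,z(s))\,ds, \tag{4}
$$

whose first component is to hold at every $x$.

Every solution of (1) takes values in $S$, by Lemma 1 with $\bar v=M$. It also satisfies (4). Indeed, $u(\cdot,x)$ vanishes until $x$ enters $I(t)$ and solves $u_t+ku=B$ afterwards, and the other two components are the integrated boundary laws.

**Iteration.** Put $z^0=0$ and $z^{n+1}=\Phi z^n$, so that $z^1=e^{-kt}z_0\ge z^0$. The iterates stay in $S$ because $0\le B\le kM$, and they increase with $n$ because $G$ is monotone. By (3) and induction,

$$
\|z^{n+1}(t)-z^n(t)\|\le\|z_0\|\,(Lt)^n/n!\qquad(t\ge0).
$$

So they increase pointwise to a Borel limit $z(t)\in S$ with $\|z(t)\|\le\|z_0\|e^{Lt}$. As the intervals are open, $G(s,z^n(s))$ increases pointwise to $G(s,z(s))$. By monotone convergence, $z$ solves (4) for all $t\geq 0$.

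**The limit solves (1).** By (4), $z$ is continuous in $t$ for $\|\cdot\|$, and $u$ is Lipschitz in $t$ uniformly in $x$. Hence $J*u$ is continuous in $(t,x)$, and $g,h$ are $C^1$ and obey the boundary laws. In particular $I(t)$ never shrinks, so (4) gives $u=0$ outside $I(t)$.

Equation (4) also gives $u(t,\cdot)>0$ on $I(0)$. If $t>0$, $x\in I(t)$ and $(J*u)(t,x)>0$, then the first component of the integrand is positive at $x$ for $s$ near $t$, so $u(t,x)>0$. By (P), $u>0$ on $I(t)$, and then $g'<0<h'$.

To prove continuity in $x$, let $x_j\to x$ and put $\omega(t)=\limsup_j|u(t,x_j)-u(t,x)|$. As $g$ and $h$ are strictly monotone, $\mathbf 1_{I(s)}$ is continuous at $x$ for all but at most one $s$. Since $J*u$ and $f$ are continuous, Fatou's lemma for the bounded integrands in (4) gives

$$
\omega(t)\le(k+K)\int_0^t\omega(s)\,ds .
$$

By Gronwall's inequality, $\omega=0$. Together with the Lipschitz bound in $t$, this shows that $u$ is jointly continuous. Differentiating (4) in $t$ at points $x\in I(t)$ now gives the first line of (1).

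**Uniqueness and dependence on the data.** Let $z,\tilde z$ be solutions with the same initial data and with parameters $\mu,\tilde\mu\le\bar\mu$. By (3) and (4),

$$
\|z(t)-\tilde z(t)\|\le L\int_0^t\|z-\tilde z\|\,ds+|\mu-\tilde\mu|\int_0^t\|u\|_1\,ds .
$$

For $\tilde\mu=\mu$, Gronwall's inequality gives uniqueness. This proves (A). ∎

The same inequality gives continuity in $\mu$. Moreover, with common constants $M$ and $k$, every iterate is nondecreasing in $u_0$ and $\mu$. Thus

$$
\text{for each } t,\quad \ell(t)\text{ is continuous in }\mu\text{ and nondecreasing in }\mu\text{ and }u_0. \tag{5}
$$

## 5. Barriers

We use two families of spatial profiles, besides the constant $1$.

**Lemma 2.** *Let $\psi_R(x)=\cos(x/R)$ for $|x|\le\pi R/2$, and $\psi_R(x)=0$ otherwise. Put $\varepsilon_R=d\,(1-\int J\psi_R)\ge0$. Then $D\psi_R\le\varepsilon_R\psi_R$, and $\varepsilon_R\to0$ as $R\to\infty$.*

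*Proof.* For all $x$ and $y$,

$$
\psi_R(x+y)+\psi_R(x-y)\ge2\psi_R(x)\psi_R(y).
$$

This is trivial unless $|x|,|y|\le\pi R/2$. In that case it follows from the addition formula, since $\psi_R\ge\cos(\cdot/R)$ on $[-\pi R,\pi R]$. Multiply by $J(y)/2$ and integrate in $y$. As $J$ is even, we obtain $J*\psi_R\ge(\int J\psi_R)\,\psi_R$. Finally, $\int J\psi_R\to1$ by dominated convergence. ∎

**Lemma 3.** *There is a continuous, strictly decreasing function $\lambda$ on $[0,\infty)$, with $\lambda(0)=d$ and $\lambda(\infty)=0$, that has the following property. For every compact interval $Q$ of length $|Q|>0$ there is a function $\phi_Q$, continuous and positive on $Q$ and zero outside, with $D\phi_Q=\lambda(|Q|)\phi_Q$ on $Q$.*

*Proof.* By translation, it suffices to treat $Q=[0,s]$. Let $A_s$ be the operator on $L^2(\mathbb R)$ with kernel $J(x-y)\mathbf 1_{[0,s]^2}(x,y)$. Put $\rho(s)=\|A_s\|$ and $\lambda=d(1-\rho)$.

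The kernel is symmetric and depends continuously on $s$ in $L^2(\mathbb R^2)$. So $A_s$ is compact and self-adjoint, and $\rho$ is continuous, with $\rho(0)=0<\rho(s)$ for $s>0$. Young's inequality gives $\rho\le1$. Testing with a translate of $\psi_R$ gives $\rho(\pi R)\ge\int J\psi_R\to1$.

Let $s>0$. By the spectral theorem, $|\langle A_s\phi,\phi\rangle|$ attains its maximum $\rho(s)$ on the unit sphere. Since the kernel is nonnegative, we may take $\phi\ge0$. Every nonnegative maximizer satisfies $A_s\phi=\rho(s)\phi$, by the equality case of the Cauchy–Schwarz inequality. It is therefore zero outside $[0,s]$, continuous on $[0,s]$, and positive there by (P). This gives $\phi_Q$.

If $s'>s$, then $\langle A_{s'}\phi,\phi\rangle=\rho(s)$. But $\phi$ vanishes on $(s,s']$, so it is not a maximizer for $A_{s'}$. Hence $\rho(s')>\rho(s)$. ∎

From now on assume (f3) and (f4). For $\sigma\ge0$, consider the scalar equation

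$$
w'=f(w)-\sigma w. \tag{6}
$$

The function $f(w)/w$ decreases strictly from $a$ and vanishes at $v_0$. So every positive solution of (6) exists for all later times and converges to a limit $v_\sigma$. If $\sigma<a$, then $v_\sigma$ is the positive root of $f(v)/v=\sigma$. If $\sigma\ge a$, then $v_\sigma=0$. Moreover,

$$
\lim_{\sigma\to0}v_\sigma=v_0,\qquad w(t)\le w(0)e^{(a-\sigma)t}. \tag{7}
$$

Let $(u,g,h)$ solve (1), and put $I_\infty=\bigcup_tI(t)=(g_\infty,h_\infty)$.

**Lemma 4.** *Let $\sigma\ge0$, let $Q$ be a closed interval, and let $\phi$ be bounded, continuous on $Q$, and zero outside $Q$.*

*(a) Suppose that $Q\subset I_\infty$ is compact, and that $0\le\phi\le1$ and $D\phi\le\sigma\phi$ on $Q$. Then $u\ge w\phi$ for all large $t$, for some positive solution $w$ of* (6).

*(b) Suppose that $\phi\ge1$ and $D\phi\ge\sigma\phi$ on $Q$. Let $w$ solve* (6) *with $w(0)=\|u_0\|_\infty$. Then $u\le w\phi$ as long as $I(t)\subset Q$.*

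*Proof.* For any positive solution $w$ of (6),

$$
N(w\phi)=w\,(D\phi-\sigma\phi)+\big(\phi f(w)-f(w\phi)\big). \tag{8}
$$

By the hypotheses and (f3), both terms are $\le0$ on $Q$ in case (a), and both are $\ge0$ on $Q$ in case (b).

In (a), choose $T$ with $Q\subset I(T)$, and take $w(T)=\min_Qu(T,\cdot)>0$. For $t\ge T$, any point where $w\phi>u$ lies in $Q\subset I(t)$. In (b), any point where $u>w\phi$ lies in $I(t)\subset Q$. In both cases $Nu=0$ at such points, so Lemma 1 applies. ∎

## 6. Proof of (B)

If $a<d$, define $\ell^*>0$ by $\lambda(\ell^*)=a$. If $a\ge d$, put $\ell^*=0$. In both cases, $\lambda(s)<a$ for $s>\ell^*$.

**If $\ell(t)\le\ell^*$ for all $t$, then vanishing occurs.** Here necessarily $\ell^*>0$. Choose a compact interval $Q\supset I_\infty$ of length $\ell^*$. Apply Lemma 4(b) with $\phi=\phi_Q/\min_Q\phi_Q$ and $\sigma=a$. Since $w\to0$, we get $u\le w\phi\to0$ uniformly.

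**If $\ell(t)>\ell^*$ for some $t$, then spreading occurs.** Suppose that $h_\infty<\infty$. Choose a compact interval $Q\subset I_\infty$ with $|Q|>\ell^*$ and $\max Q>h_\infty-\delta$. Apply Lemma 4(a) with $\phi=\phi_Q/\max_Q\phi_Q$ and $\sigma=\lambda(|Q|)<a$. The boundary law and (P) give

$$
\liminf_{t\to\infty}h'(t)\ \ge\ \mu\,v_\sigma\int_{h_\infty}^\infty J*\phi\,dx\ >0 ,
$$

which contradicts $h_\infty<\infty$. The same argument applies to $g$, so $I_\infty=\mathbb R$.

We may now apply Lemma 4(a) with $\phi=\psi_R$ and $\sigma=\varepsilon_R$, for any $R$. We also apply Lemma 4(b) with $Q=\mathbb R$, $\phi=1$ and $\sigma=0$. For every $b>0$ this gives

$$
v_{\varepsilon_R}\,\psi_R(b)\ \le\ \liminf_{t\to\infty}\min_{|x|\le b}u(t,x)\ \le\ \limsup_{t\to\infty}\max_{x}u(t,x)\ \le\ v_0 .
$$

As $R\to\infty$, the left side tends to $v_0$ by (7). ∎

## 7. Proof of (C)

By Section 6, spreading occurs if and only if $\ell(t)>\ell^*$ for some $t$. Since $\ell$ is strictly increasing, it occurs whenever $2h_0\ge\ell^*$. This includes the case $a\ge d$.

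Now let $2h_0<\ell^*$. By (5), the set of $\mu$ for which $\ell(t)>\ell^*$ at some time is open, and together with any $\mu$ it contains all larger values. So it equals $(\mu^*,\infty)$ for a unique $\mu^*\in[0,\infty]$. It remains to show that $0<\mu^*<\infty$.

**Small $\mu$.** Fix $h_1\in(h_0,\ell^*/2)$. Let $Q=[-h_1,h_1]$, $\phi=\phi_Q/\min_Q\phi_Q$ and $\sigma=\lambda(2h_1)>a$. As long as $I(t)\subset Q$, Lemma 4(b) and (7) give

$$
\ell'(t)\le\mu\|u(t)\|_1\le\mu\|u_0\|_\infty\|\phi\|_1\,e^{-(\sigma-a)t}.
$$

Suppose that $\mu\|u_0\|_\infty\|\phi\|_1<(\sigma-a)(h_1-h_0)$. Then the two endpoints together move by less than $h_1-h_0$, so neither ever reaches $\partial Q$. Vanishing occurs, and hence $\mu^*>0$.

**Large $\mu$.** Suppose that vanishing occurs for a given $\mu$. By (5), it also occurs for the initial function $\min\{u_0,v_0\}$. Let $(u,g,h)$ now denote that solution. Lemma 1 gives $u\le v_0$, so $f(u)\ge0$. Since $\int J=1$,

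$$
\int_{I(t)}(J*u-u)\,dx=-\int_{\mathbb R\setminus I(t)}J*u\,dx=-\frac{\ell'(t)}{\mu}.
$$

Integrating the equation for $u$ over $\{(s,x):0<s<t,\ x\in I(s)\}$ therefore yields

$$
\|u(t)\|_1+\frac d\mu\big(\ell(t)-2h_0\big)\ \ge\ \int\min\{u_0,v_0\}\,dx .
$$

Here $\ell(t)\le\ell^*$, and $\|u(t)\|_1\to0$ as $t\to\infty$. This proves (2), and in particular $\mu^*<\infty$.

Finally, the properties in (C) determine $\ell^*$ uniquely, since they make $\ell^*/2$ the least $h_0$ for which spreading always occurs. The proof of the theorem is complete. ∎

## References

1. J.-F. Cao, Y. Du, F. Li, W.-T. Li, *The dynamics of a Fisher–KPP nonlocal diffusion model with free boundaries*, J. Funct. Anal. 277 (2019), 2772–2814; arXiv:1805.04804.
2. Y. Du, *Lecture notes: Biological propagation via reaction-diffusion equations with nonlocal diffusion and free boundary*, arXiv:2510.00710.
3. C. Cortázar, F. Quirós, N. Wolanski, *A free boundary problem of Stefan type with nonlocal diffusion*, arXiv:1805.02768; published as *A nonlocal diffusion problem with a sharp free boundary*, Interfaces Free Bound. 21 (2019), 441–462.
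4. P. W. Bates, G. Zhao, *Existence, uniqueness and stability of the stationary solution to a nonlocal evolution equation arising in population dispersal*, J. Math. Anal. Appl. 332 (2007), 428–440.
5. J. Coville, *On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators*, J. Differential Equations 249 (2010), 2921–2953.
6. H. Berestycki, J. Coville, H.-H. Vo, *On the definition and the properties of the principal eigenvalue of some nonlocal operators*, J. Funct. Anal. 271 (2016), 2701–2751.
7. Y. Du, W. Ni, *The high dimensional Fisher-KPP nonlocal diffusion equation with free boundary and radial symmetry*, arXiv:2102.05286.
8. H. Chen, Y. Du, W. Ni, *The fractional Fisher-KPP equation with free boundaries*, arXiv:2609.34504.
9. Y. Du, Z. Lin, *Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary*, SIAM J. Math. Anal. 42 (2010), 377–405.
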